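\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Equisingular deformation classes of mixed singularities]{Classification of isolated mixed singularities up to Whitney equisingular deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify isolated mixed hypersurface singularities in $\C^n$, $n\geq 2$, up to Whitney equisingular deformation. Two of them can be joined by a chain of Whitney equisingular families if and only if their oriented links are isotopic and the Milnor fibres of their generic real linear sections have the same Euler characteristics modulo $2$. Every non-empty oriented link carries exactly $4^{n-1}$ classes. For holomorphic polynomials, the numerical invariant is Teissier's $\mu^*$-sequence reduced modulo~$2$.
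\end{abstract}

\maketitle

\section{Introduction}

Let $f(\mathbf z,\bar{\mathbf z})$ and $g(\mathbf z,\bar{\mathbf z})$ be two mixed polynomial functions on $\C^n$ whose zero sets $V(f)$ and $V(g)$ have an isolated mixed singularity at the origin. When can $f$ be deformed into $g$ through Whitney equisingular families? One would like an answer that can be read off from $f$ and $g$ themselves. Eyral and Oka \cite{EO} gave a sufficient condition for a given family to be Whitney equisingular. In the isolated case, they ask that the members be convenient and strongly non-degenerate, with a fixed Newton boundary. Here we make no assumption on the Newton boundary, and we determine the deformation classes completely.

In the holomorphic setting, a family of isolated singularities is Whitney equisingular if and only if the sequence $\mu^*$ of Milnor numbers of generic linear sections is constant (Teissier \cite{T}, Brian\c{c}on and Speder \cite{BS2}). This does not tell us which pairs of singularities lie in a common family, and the $\mu^*$-Zariski pairs of \cite{EO2} (see also \cite{EIOT}) show how delicate that question is. In the real setting, Akbulut and King \cite{AK2} proved that every link occurs (see also Bode \cite{Bo}), King \cite{K} studied the topological triviality of a given family, and Comte and Merle \cite{CM} introduced real polar invariants, which vary continuously along Verdier strata. As far as we know, the deformation classes have not been determined before, even for $n=2$.

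For $2\leq k\leq 2n-1$, let $\chi_k(f)\in\Z/2$ be the parity of the Euler characteristic of the Milnor fibre of the restriction of $f$ to a generic \emph{real} $k$-plane, and put $\chi^*(f):=(\chi_2(f),\ldots,\chi_{2n-1}(f))$. We prove that $f$ and $g$ are joined by a chain of Whitney equisingular families if and only if their oriented links are isotopic and $\chi^*(f)=\chi^*(g)$. Moreover, every value of $\chi^*$ occurs with every non-empty link. If we only ask for families with a uniform Milnor radius, then the link alone is a complete invariant. For holomorphic $f$, the sequence $\chi^*(f)$ carries the same information as $\mu^{(1)},\ldots,\mu^{(n-1)}$ modulo $2$. So these parities and the link are all that remains of the holomorphic theory once mixed deformations are allowed. Our families have a real parameter, and their degree is not bounded in advance. We do not treat non-isolated singularities or the Thom condition.

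The invariance of $\chi^*$ is the easier half. It combines two known phenomena: the generic constancy modulo $2$ of Euler characteristics in real algebraic families \cite{CK,MP,PS}, and the stability of Whitney regularity under generic sections \cite{NT}. The main work is to construct deformations. The difficulty is that an isotopy of links cannot simply be approximated by a path of polynomials, because the behaviour of a polynomial along one half of an analytic arc constrains its behaviour along the other half. We use a gluing formula in the spirit of Viro's patchworking \cite{V}, and a relative form of the spines of Akbulut and King \cite{AK1,AK2}.

Section \ref{s2} collects the definitions and some elementary lemmas. In Section \ref{s3}, we show that $\chi^*$ is an invariant, we construct the basic families (Propositions \ref{flat}, \ref{join} and \ref{ext}), and we state the classification (Theorem \ref{main}). Its proof occupies Section \ref{s4}. Section \ref{s5} contains examples.

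\section{Links, flags and Whitney equivalence}\label{s2}

A mixed polynomial function on $\C^n$ is the same thing as a polynomial map $\R^{2n}\to\C$. As we shall argue by induction on the real dimension, we work on $\R^m$ for any $m\geq 3$. We write $S^{m-1}$ for the unit sphere and $E_k$ for the span of the first $k$ basis vectors $e_1,\ldots,e_k$. We freely use the curve selection lemma, the wing lemma and the \L ojasiewicz inequalities \cite{BCR}, as well as transversality, isotopy extension and the disc theorem \cite{H}.

\subsection{Isolated mixed singularities}

\begin{definition}
A polynomial $f\colon(\R^m,0)\to(\C,0)$ is \emph{regular} if $df(x)$ is onto for every $x\in V(f)\setminus\{0\}$ near $0$. It is \emph{regular on} a linear subspace $E$ if $f|_E$ is regular.
\end{definition}

For $m=2n$, this says that $V(f)$ has at worst an isolated mixed singularity in the sense of \cite{O,EO}. If $\dim E\leq 2$, regularity on $E$ means that $V(f)\cap E=\{0\}$ near $0$. We sometimes write down rational functions whose denominators are positive off the origin (off the parameter axis, for families). It is understood that the denominator is then cleared.

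A \emph{conormal vector} at $x\in V(f)\setminus\{0\}$ is the gradient $\xi$ of $\Re(\bar cf)$ at $x$, for some $c\in\C^*$. We denote by $\Lambda(f)$ the compact set of all limits of $(x/|x|,\xi/|\xi|)$ as $x\to0$. By curve selection, $\xi\cdot u=0$ for all $(u,\xi)\in\Lambda(f)$.

\begin{lemma}\label{mono}
Let $f$ be regular. Near $0$, no conormal vector at $x$ has the form $(a_1x_1,\ldots,a_mx_m)$ with all $a_i\geq0$. In particular, $V(f)$ is transverse to all small ellipsoids $\sum a_ix_i^2=1$.
\end{lemma}

\begin{proof}
Otherwise this happens along an analytic arc $x(s)\to0$ in $V(f)$. Each $|x_i(s)|$ is zero or increasing, so $0=\xi\cdot x'=\sum a_ix_ix_i'>0$.
\end{proof}

\begin{lemma}\label{loj}
Let $f$ be regular, and let $D$ be a sufficiently large integer. Suppose that $x\to0$, $x\neq0$, and $f(x)=O(|x|^D)$. Let $\Xi$ be the gradient of $\Re(\bar cf)$ at $x$, where $|c|=1$. Then eventually $|\Xi|\geq|x|^{D-2}$, and every limit of $(x/|x|,\Xi/|\Xi|)$ lies in $\Lambda(f)$.
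\end{lemma}

\begin{proof}
There are $a,b\geq1$ such that, near $0$, we have $|\Xi|\geq|x|^a$ on $V(f)$ and $\operatorname{dist}(x,V(f))^b\leq|f(x)|$. Take $D\geq(a+3)b$ and compare $x$ with a nearest point of $V(f)$.
\end{proof}

\subsection{Equisingular families}

A \emph{family} is a polynomial $F\colon\R\times\R^m\to\C$ with $F(t,0)=0$. Its members are $F_t:=F(t,\cdot)$. It is \emph{Whitney equisingular} at $t_0$ if $d_xF$ is onto on $V(F)\setminus(\R\times\{0\})$ near $(t_0,0)$, and this manifold is Whitney $(b)$-regular over the $t$-axis at $(t_0,0)$. Writing $(\xi_t,\xi)$ for the gradient of $\Re(\bar cF)$, the last condition reads
\begin{equation}\label{W}
\xi_t=o(|\xi|)\quad\text{and}\quad \xi\cdot x=o(|\xi|\,|x|)\qquad\text{as }(t,x)\to(t_0,0)\text{ in }V(F).
\end{equation}
Since $(b)$-regularity can fail at only finitely many points of the axis, the family is then Whitney equisingular at all $t$ near $t_0$.

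The family has a \emph{uniform radius} at $t_0$ if $0$ is a regular value of $F_t$ on the sphere $|x|=r$ for all $t$ near $t_0$ and all $r$ in a fixed interval $(0,r_0]$. This follows from \eqref{W}, and it implies topological equisingularity.

\begin{definition}
\emph{Whitney equivalence}, written $\sim$, is the equivalence relation on regular polynomials generated by $F_a\sim F_b$, where $F$ is any family that is Whitney equisingular at every $t\in[a,b]$.
\end{definition}

\begin{lemma}\label{elem}
A regular polynomial $f$ is Whitney equivalent to:
\begin{enumerate}
\item $pf$, if $p$ is a real polynomial that is positive off the origin;
\item $f\circ\psi$, if $\psi$ is a polynomial map with $\psi(0)=0$ and $\det d\psi(0)>0$;
\item $f+R$, if $R$ is a rational function without real poles, $R=O(|x|^{D+1})$, and $D$ is as in Lemma \ref{loj}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $(t^2+(1-t^2)p)f$. For (2), join $\psi$ to the identity by a polynomial path of local diffeomorphisms. For (3), Lemma \ref{loj} shows that $f+tR$ satisfies \eqref{W}.
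\end{proof}

\subsection{Flags and their parities}

A \emph{link} $L\subset S^{m-1}$ is the zero set of a smooth map $S^{m-1}\to\C$ having $0$ as a regular value, with the induced orientation. For $m\geq4$, every closed oriented submanifold of codimension two is a link. For $m=3$, a link is a finite set with equally many positive and negative points. Two defining maps of $L$ are homotopic through defining maps of $L$. Indeed, once both are made complex linear on the fibres of a tubular neighbourhood, their quotient is a nowhere zero function on a simply connected sphere. The preimage of a generic ray is a \emph{Seifert manifold} of $L$.

For a regular $f$ and small $r$, we put $L_r(f):=\{u\in S^{m-1}\mid f(ru)=0\}$. We write $L(f)$ when $r$ does not matter.

\begin{definition}
A \emph{flag} $\Phi$ is a sequence $\Sigma_2\subset\Sigma_3\subset\cdots\subset\Sigma_m=S^{m-1}$, where $\Sigma_k$ is the oriented boundary of a smooth $k$-ball in $\Sigma_{k+1}$. We call $\Sigma_{m-1}$ its \emph{top sphere}. The \emph{standard flag} $\Phi_0$ is given by $\Sigma_k=S^{m-1}\cap E_k$. We say that $\Phi$ is \emph{transverse} to $L$ if each $\Sigma_k$ is. In particular, $\Sigma_2$ then misses $L$.
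\end{definition}

By the disc theorem, every flag is isotopic to $\Phi_0$. All diffeomorphisms below preserve all orientations.

\begin{lemma}\label{diff}
Let $L$ and $L'$ be transverse to $\Phi_0$. If a diffeomorphism $\psi$ preserves $\Phi_0$ and carries $L$ to $L'$, then $L$ and $L'$ are isotopic through links transverse to $\Phi_0$.
\end{lemma}

\begin{proof}
Through diffeomorphisms preserving $\Phi_0$, we can deform $\psi$ to be the identity near $-e_1$. Conjugating by conformal dilations centred at $\pm e_1$ then shrinks its support into a small ball around $e_1$, which misses $L$.
\end{proof}

For the same reason, any diffeomorphism of a sphere becomes isotopic to the identity after a modification inside a prescribed small ball.

If $\Phi$ is transverse to $L$ and to a Seifert manifold $W$ of $L$, we define the \emph{parities}
\[
\chi_k(L,\Phi):=\chi(W\cap\Sigma_k)\bmod 2\qquad(2\leq k\leq m-1).
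\]
They do not depend on $W$. For $k=2$, this is a linking number. For odd $k$, we have $\chi(W\cap\Sigma_k)=\chi(L\cap\Sigma_k)/2$. For even $k\geq4$, two choices of $W\cap\Sigma_k$ are cobordant relative to their common boundary. Their union is thus a boundary, and has even Euler characteristic.

\section{General flags and main theorem}\label{s3}

\subsection{General subspaces and the sequence $\chi^*$}

Let $F$ be Whitney equisingular at $t_0$, and let $\Lambda$ be the set of limits of $(x/|x|,\xi/|\xi|)$ as $(t,x)\to(t_0,0)$ in $V(F)$. A linear subspace $E$ is \emph{general} for $F$ at $t_0$ if there is no $(u,\xi)\in\Lambda$ with $u\in E$ and $\xi\perp E$. This is an open condition. By \eqref{W}, it implies that $V(F_t)$ is transverse to the sphere of radius $r$ in $E'$, for all $(t,r,E')$ near $(t_0,0,E)$. Taking a constant family, we get the notion of a subspace that is general for a regular polynomial $f$. We say that $f$ is \emph{in general position} if all the $E_k$ are general for $f$.

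\begin{proposition}\label{gen}
\begin{enumerate}
\item General subspaces are dense in each Grassmannian.
\item Let $R_\theta$ be the rotation through $\theta$ in the plane spanned by $e_j,e_{j+1}$. If $E_{j-1}$ and $E_{j+1}$ are general, then so is $R_\theta E_j$ for all but finitely many $\theta$ modulo $2\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $t_0=0$. We first show that $\xi\cdot u'=0$ at a generic point of any semialgebraic curve $(u(a),\xi(a))$ in $\Lambda$. By the wing lemma, a piece of this curve is the value at $s=0$ of an analytic family, with parameters $(s,a)$, of points $(t,ru)\in V(F)$ and conormal vectors, where $|u|=|\xi|=1$. We may assume that $r$ is a unit times a positive power of $s$, and so is $t$ unless $t\equiv0$. On this wing,
\[
\frac{t\xi_t}{r}\,\frac{dt}{t}+(\xi\cdot u)\,\frac{dr}{r}+\xi\cdot du=0,
\]
the first term being absent if $t\equiv0$. By \eqref{W}, $\xi\cdot u\to0$ as $s\to0$. Evaluating on $s\,\partial_s$ gives $t\xi_t/r\to0$. Evaluating on $\partial_a$ then gives $\xi\cdot\partial_au\to0$.

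If (1) fails, we can choose $(u,\xi)\in\Lambda$ with $u\in E$ and $\xi\perp E$, smoothly and semialgebraically in $E$ on an open set. Fix one such triple $(E,u_0,\xi_0)$, and let $\rho_a$ be the rotation through $a$ that turns $u_0$ towards $\xi_0$. The point $u(a)$ chosen for $\rho_aE$ satisfies $u(a)\cdot\rho_a\xi_0=0$, so $u'(0)\cdot\xi_0=1$. This is a contradiction.

If (2) fails, choose $(u,\xi)$ in the same way for $\theta$ in an interval. As $E_{j-1}$ is general, $u\cdot R_\theta e_j\neq0$. As $E_{j+1}$ is general, the projection of $\xi$ to $E_{j+1}$ is a non-zero multiple of $R_\theta e_{j+1}$. Differentiating $u\cdot R_\theta e_{j+1}=0$ gives $u'\cdot R_\theta e_{j+1}\neq0$, and again $\xi\cdot u'\neq0$.
\end{proof}

For a general $k$-plane $E$, let $\chi_k(f)$ be the parity of $\chi(W\cap E)$, where $W$ is a Seifert manifold of $L(f)$ transverse to $E$. Put $\chi^*(f):=(\chi_2(f),\ldots,\chi_{m-1}(f))$.

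\begin{proposition}\label{inv}
The number $\chi_k(f)$ does not depend on $E$. It is the parity of the Euler characteristic of the Milnor fibre of $f|_E$. If $f\sim g$, then $L(f)$ and $L(g)$ are isotopic and $\chi^*(f)=\chi^*(g)$.
\end{proposition}

\begin{proof}
The parity is locally constant on the open set of general planes, so we may assume that $E$ is the image of a Zariski generic linear map $A\colon\R^k\to\R^m$. Put $f_A:=f\circ A$. Take generic $c\in\C$ and $a\in\R^k$, a small ball $B\subset\R^k$, and a much smaller $s>0$. The Milnor fibre is $Y:=B\cap f_A^{-1}(sc)$. For odd $k$, both $\chi(Y)$ and $\chi(W\cap E)$ are half the Euler characteristic of the link of $f|_E$. For even $k$, they have the same parity, since $Y$ and a Seifert manifold together bound $B\cap f_A^{-1}([s,\infty)c)$.

Now $|y-sa|^2$ is a Morse function on $Y$. Its gradient points outwards along $\partial Y$, and its critical points tend to $0$ with $s$. So $\chi(Y)$ has the parity of their number. Regard $f$ as a map to $\R^2$ and complexify it. The tuples $(A,c,a,y)$ such that $f_A(y)=c$, the matrix $df_A(y)$ has rank $2$, and $y-a$ is in its row space, form a smooth complex variety of the same dimension as the space of $(A,c,a)$. The number of its points over $(A,sc,sa)$ for which $y\to0$ as $s\to0$ is a constructible function of $(A,c,a)$, hence constant on a Zariski open set. For real parameters, the non-real points come in conjugate pairs. This proves the first two assertions.

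Finally, let $F$ be Whitney equisingular at $t_0$ and let $E$ be general for $F$ at $t_0$. Then $E$ is general for all nearby members, and both $F$ and its restriction to $E$ have a uniform radius. So the link and $\chi^*$ are locally constant in $t$.
\end{proof}

\subsection{Making subspaces general}

\begin{proposition}\label{flat}
Let $0=G_0\subset G_1\subset\cdots\subset G_p=\R^m$ be some of the spaces $E_k$, and let $f$ be regular on each of them. Put
\[
\sigma(y):=(\lambda_1y_1,\ldots,\lambda_my_m),\qquad \lambda_i:=|y|^{2M^a}\ \text{ if }\ e_i\in G_a\setminus G_{a-1}.
\]
If the integer $M$ is large, then $f\circ\sigma$ is regular and every $G_a$ is general for it. Moreover, $L(f\circ\sigma)$ is isotopic to $L(f)$ through links transverse to each $E_k$ on which $f$ is regular.
\end{proposition}

\begin{proof}
We have $d\sigma=\Delta(I+Juu^{\top})$, where $\Delta:=\operatorname{diag}(\lambda_i)$, $u:=y/|y|$, and $J$ is a constant positive diagonal matrix. The second factor is bounded and has determinant at least $1$. So $f\circ\sigma$ is regular, with conormal vectors $\eta=(I+uu^{\top}J)\Delta\xi$, where $\xi$ is the gradient of $\Re(\bar cf)$ at $x:=\sigma(y)$. We take $|c|=1$.

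Let $y\to0$ in $V(f\circ\sigma)$, with $u\to u_0\in G_b$, and put $\mu_a:=|y|^{2M^a}$. Since $|x|\geq\mu_p^2$, there is a smallest $a\geq1$ with $\mu_a<|x|^{1/3}$. We may assume that it is constant along the sequence. If $a>1$, then $|y|\geq|x|^{1/6}$, while the component of $y$ in $G_{a-1}$ has norm at most $|x|^{2/3}$. Hence $u_0\perp G_{a-1}$, and $b\geq a$ in all cases.

The distance from $x$ to $G_a$ is at most $\mu_a^M\leq|x|^{M/3}$. For large $M$, Lemma \ref{loj} applied to $f|_{G_a}$ shows that the component of $\Delta\xi$ in $G_a$ has norm at least $\mu_a|x|^D$. The other component is $O(\mu_a|x|^{(M-1)/3})$. So every limit of $\eta/|\eta|$ lies in $G_a+\R u_0\subseteq G_b$, and cannot be orthogonal to $G_b$.

On each sphere $|y|=r$, the map $\sigma$ is linear and diagonal. The last assertion therefore follows from Lemma \ref{mono}, applied to $f$ and to its restrictions.
\end{proof}

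\subsection{Joining two singularities}\label{s33}

Let $f$ and $g$ be regular, and suppose that we are given an isotopy from $L(g)$ to $L(f)$. Represent it by a smooth path of defining maps $\varphi_s$, $s\in\R$, with $\varphi_s(u)=g(e^su)$ for $s\ll0$ and $\varphi_s(u)=f(e^{-s}u)$ for $s\gg0$. Then $P_0(z):=\varphi_{\log|z|}(z/|z|)$ is a smooth function on the sphere $\R^m\cup\{\infty\}$. It equals $g(z)$ near $0$ and $f(w)$ near $\infty$, where $w:=z/|z|^2$.

Fix $D$ as in Lemma \ref{loj} for both $f$ and $g$. Approximate $P_0$ in the $C^{D+2}$ topology by a polynomial function $P$ on this sphere with the same $(D+1)$-jets at $0$ and $\infty$. Thus $P$ is rational in $z$, with a power of $1+|z|^2$ as denominator. For a close approximation, $0$ is a regular value of $P$ on every sphere $|z|=\text{const}$. Indeed, Lemma \ref{loj} gives this in neighbourhoods of $0$ and $\infty$ that do not depend on the approximation, and the rest is compact.

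For a large integer $K$, we put
\begin{equation}\label{glue}
F(T,x):=P(z)+\frac{f(x+w)-f(w)}{1+|w|^{2K}},\qquad z=\frac{x}{T},\quad w=\frac{Tx}{|x|^2}.
\end{equation}
The idea is that, as $|x|$ decreases, $|x+w|$ first decreases and then grows back to a size independent of $T$, where the isotopy can be attached. The denominator of $F$ is a product of powers of $|x|^2+T^2$ and $|x|^{2K}+T^{2K}$. We have
\begin{equation}\label{two}
F=f(x+w)+R_1(x,w)=P(z)+TR_2(T,z),
\end{equation}
where $R_1$ and $R_2$ are rational without real poles, and vanish to order at least $D+1$ along $w=0$ and $z=0$ respectively. In particular, $F(0,\cdot)=f$, and $F(T,\cdot)\sim g$ for $T>0$ by Lemma \ref{elem}.

\begin{lemma}\label{limits}
Put $T=t^4$, and let $(t,x)\to(0,0)$ in $V(F)$ with $x\neq0$. Then eventually $d_xF$ is onto, and $\xi_t=O(|x|^{1/2}|\xi|)$. Every limit of $(x/|x|,\xi/|\xi|)$ either lies in $\Lambda(f)\cup\Lambda(g)$, or consists of the direction of a zero $z\neq0$ of $P$ and a conormal vector of $P$ at $z$. In particular, $F(t^4,x)$ has a uniform radius at $t=0$.
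\end{lemma}

\begin{proof}
We may assume that $t\neq0$, and that either $w\to0$ or $z$ converges in $\R^m$.

Suppose that $w\to0$. Put $X:=x+w=\kappa x$, where $\kappa=1+T/|x|^2$, and $u:=x/|x|$. Since $|w|\leq|X|$, the first expression in \eqref{two} shows that Lemma \ref{loj} applies to $f$ at $X$. If $\Xi$ is the corresponding gradient, then $\Xi\cdot u=o(|\Xi|)$, and
\[
\xi=\kappa\,\Xi-2(\kappa-1)(\Xi\cdot u)u+O(\kappa|X|^D)=\kappa\,(\Xi+o(|\Xi|)).
\]
So the limits lie in $\Lambda(f)$. Also $\xi_t=O(|\Xi|\,|w|/|t|)$, and
\[
\frac{|w|}{\kappa|t|}=\frac{|t|^3|x|}{|x|^2+t^4}\leq|x|^{1/2}.
\]

Suppose that $z\to z_0$. By the second expression in \eqref{two}, $T\xi$ is a conormal vector of $P+TR_2$ at $z$. This gives the assertion on limits, directly if $z_0\neq0$ and by Lemma \ref{loj} if $z_0=0$. Moreover, $\xi_t=-4(\xi\cdot x)/t+O(|t|^3|z|^{D+1})$, which is $O(|\xi|\,|x|/|t|)$. As $|x|=O(t^4)$, we have $|x|/|t|=O(|x|^{3/4})$.

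In no case is the limit of $\xi/|\xi|$ radial. This gives the uniform radius.
\end{proof}

\begin{proposition}\label{join}
Let $f$ and $g$ be in general position. If the pairs $(L(f),\Phi_0)$ and $(L(g),\Phi_0)$ are diffeomorphic, then $f\sim g$.
\end{proposition}

\begin{proof}
Consider the following open condition on pairs $(v,\xi)$ of unit vectors:
\begin{equation}\label{star}
\text{for every $k$, if $v\in E_k$, then $\xi$ is not orthogonal to $E_{k-1}$.}
\end{equation}
It holds as soon as $\xi\cdot v=0$ and $\xi$ is orthogonal to no $E_k$ containing $v$. So it holds on $\Lambda(f)\cup\Lambda(g)$.

By Lemma \ref{diff}, we can choose the path $\varphi_s$ so that all its links are transverse to $\Phi_0$. The conormal vectors of $P_0$ then satisfy \eqref{star}, with $v=z/|z|$, wherever their radial component is relatively small. This is the case for $|s|$ large. On the remaining compact interval, we make it so by running through the path very slowly. This only replaces $f$ and $g$ by $f(\varepsilon\,\cdot)$ and $g(\varepsilon\,\cdot)$, which is harmless. The condition passes from $P_0$ to $P$ as above. By Lemma \ref{limits}, all limits of $(x/|x|,\xi/|\xi|)$ for the family $F(t^4,x)$ now satisfy \eqref{star}.

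Put $\rho:=t^2+|y|^2$, $\lambda_i:=\rho^{3^i}$ and $\sigma_t(y):=(\lambda_1y_1,\ldots,\lambda_my_m)$. We claim that
\[
G(t,y):=F(t^4,\sigma_t(y))
\]
is Whitney equisingular at $t=0$. Let $(\eta_t,\eta)$ be the gradient of $\Re(\bar cG)$ at a zero $(t,y)$, and put $x:=\sigma_t(y)$. As in Proposition \ref{flat}, $|\eta|$ is comparable to the norm of $(\lambda_1\xi_1,\ldots,\lambda_m\xi_m)$. Furthermore,
\[
\eta\cdot y=O(|\xi|\,|x|),\qquad \eta_t=\xi_t+O(|\xi|\,|x|\,|t|/\rho).
\]
Let $(t,y)\to(0,0)$, and assume that $x/|x|\to v\in E_k\setminus E_{k-1}$. Then $|x|=O(\lambda_k|y|)$, and \eqref{star} gives $k\geq2$ and $\lambda_{k-1}|\xi|=O(|\eta|)$. Hence
\[
\frac{|\eta\cdot y|}{|\eta|\,|y|}=O\Bigl(\frac{\lambda_k}{\lambda_{k-1}}\Bigr),\qquad
\frac{|\eta_t|}{|\eta|}=O\Bigl(\frac{\lambda_k^{1/2}+\lambda_k}{\lambda_{k-1}}\Bigr).
\]
Both tend to $0$, because $\lambda_k=\lambda_{k-1}^3$. This proves the claim.

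For small $t\neq0$, the map $\sigma_t$ is a local diffeomorphism, so $f\circ\sigma_0\sim G_t\sim g$ by Lemma \ref{elem}. The same computation for the constant family $f$ gives $f\circ\sigma_0\sim f\circ\sigma_t\sim f$.
\end{proof}

\subsection{Changing a hyperplane section}

\begin{proposition}\label{ext}
Let $m\geq4$ and $E:=E_{m-1}$. Let $f$ be regular on $\R^m$ and on $E$, let $g$ be a regular polynomial on $E$, and choose an isotopy from $L(f|_E)$ to $L(g)$. Then there is a regular polynomial $f'$ on $\R^m$, equal to $g$ on $E$ up to a positive factor, whose link is obtained from $L(f)$ by cutting along the equator and adding the trace of the isotopy as a collar to each hemisphere.
\end{proposition}

\begin{proof}
Let $F$ be the function \eqref{glue} on $E$, with $(g,f|_E)$ in the role of $(f,g)$. For $(x,y)\in E\times\R$, put
\[
f'(x,y):=F(y^2,x)+\frac{f(z,y)-f(z,0)}{1+|z|^{2K}},\qquad z=\frac{x}{y^2}.
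\]
For large $K$, the denominator vanishes only at the origin, and $f'(x,0)=g(x)$.

Fix a small $\delta>0$. Where $|z|\leq\delta$, we have $f'=f(z,y)+O(|z|^{D+1})$. The partial differential $d_zf$ is onto on $V(f)\setminus\{0\}$ near $0$, by Lemma \ref{mono} if $y\neq0$ and by hypothesis if $y=0$. So it satisfies a \L ojasiewicz inequality there. If $D$ was chosen large enough, the error term is negligible, as in Lemma \ref{loj}. Thus, in this region, the slices $y=\text{const}\neq0$ of $V(f')$ are regular and isotopic to those of $V(f)$.

Where $|z|\geq\delta$, the second summand of $f'$ is $y$ times a function that vanishes to high order at $w=0$. It does not affect the computation of limits in Lemma \ref{limits}. So, for $(x,y)$ small, $f'(\cdot,y)$ defines a link on each sphere $|x|=\text{const}$ in this region. As $|x|$ increases, these links follow the given isotopy and then the links $L_r(g)$, up to a small perturbation.

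In particular, $f'$ is regular. By Lemma \ref{mono}, the links of $f$ and $f'$ can be computed on the boundaries of thin cylinders $\{|x|\leq\varepsilon,\ |y|\leq\varepsilon'\}$ with $\varepsilon'\ll\varepsilon$. Indeed, we can pass from the ball to the cylinder through symmetric convex bodies of revolution with the same equator. On the side of the cylinder the zero set is a product, and on its two faces we have just described it.
\end{proof}

\subsection{The main theorem}

We can now state the classification.

\begin{theorem}\label{main}
Let $m\geq3$, and let $f,g\colon(\R^m,0)\to(\C,0)$ be regular polynomials.
\begin{enumerate}
\item They are Whitney equivalent if and only if their oriented links are isotopic and $\chi^*(f)=\chi^*(g)$.
\item For every non-empty link $L\subset S^{m-1}$, every element of $(\Z/2)^{m-2}$ is the sequence $\chi^*$ of a regular polynomial whose link is isotopic to $L$.
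\item The polynomials $f$ and $g$ are joined by a chain of families with a uniform radius if and only if their oriented links are isotopic.
\end{enumerate}
\end{theorem}

Thus the isolated mixed singularities in $\C^n$ with a given non-empty oriented link form exactly $4^{n-1}$ Whitney equivalence classes. Those with empty link form a single class.

Assertion (3) follows from Lemmas \ref{limits} and \ref{elem}. The necessity in (1) is Proposition \ref{inv}. The remaining assertions are proved in the next section.

\section{Proof of Theorem \ref{main}}\label{s4}

By Proposition \ref{join}, the class of a polynomial is determined by its link together with one general flag. However, different general flags of the same polynomial may cut the link in different ways. We show that this freedom erases everything but the parities.

\subsection{Equivalent flags}

Let $R_\theta$ be as in Proposition \ref{gen}, with $2\leq j\leq m-1$. Call $\theta$ \emph{stable} for $(f,r)$ if $L_s(f)$ is a link transverse to $R_\vartheta\Phi_0$ for all $0<s\leq r$ and all $\vartheta$ near $\theta$.

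\begin{definition}
Two flags $\Phi,\Phi'$ transverse to a link $L$ \emph{differ by a rotation} if $(L,\Phi,\Phi')$ is diffeomorphic to $(L_r(f),R_\theta\Phi_0,R_{\theta'}\Phi_0)$ for some regular $f$, some $j$, and some angles $\theta,\theta'$ that are stable for $(f,r)$. They are \emph{equivalent} if they are related by a finite sequence of rotations and of isotopies through flags transverse to $L$.
\end{definition}

\begin{lemma}\label{rot}
Equivalent flags $\Phi,\Phi'$ have the same parities. If $g$ and $g'$ are in general position, with $(L(g),\Phi_0)\cong(L,\Phi)$ and $(L(g'),\Phi_0)\cong(L,\Phi')$, then $g\sim g'$.
\end{lemma}

\begin{proof}
Consider one rotation. Apply Proposition \ref{flat} to $f$ and all the $E_k$ with $k\neq j$. The map $\sigma$ commutes with $R_\vartheta$. By Proposition \ref{gen}, after a small change of $\theta$ and $\theta'$, the polynomials $f\circ\sigma\circ R_\theta$ and $f\circ\sigma\circ R_{\theta'}$ are in general position. They are Whitney equivalent by Lemma \ref{elem}. By the last assertion of Proposition \ref{flat}, their links with the standard flag are diffeomorphic to $(L,\Phi)$ and $(L,\Phi')$. The lemma now follows from Propositions \ref{inv} and \ref{join}.
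\end{proof}

Every regular polynomial can be rotated into general position. So the sufficiency in Theorem \ref{main}(1) follows from the next statement.

\begin{proposition}\label{key}
Two flags transverse to a link $L\subset S^{m-1}$ and having the same parities are equivalent.
\end{proposition}

We prove it by induction on $m$. We may assume that $L\neq\emptyset$.

\subsection{The case $m=3$}

Here a flag is an oriented circle missing the finite set $L$. A generic isotopy between two circles of the same parity crosses $L$ an even number of times. So it suffices to prove the following. Let $C$ be a circle missing $L$. For an arc $\gamma$ from $C$ to a point of $L$, meeting $C\cup L$ only at its ends, let $C_\gamma$ be the circle obtained by pushing $C$ along $\gamma$ across that point. Then all the circles $C_\gamma$ are equivalent.

Suppose first that $\gamma$ and $\gamma'$ are disjoint and end at points $p,p'$ of opposite signs. Push $C$ along both arcs to a circle $C_*$ through $p$ and $p'$. Then $C_\gamma$ and $C_{\gamma'}$ are opposite perturbations of $C_*$. We realize $(L,C_*)$ as $(L(f),S^2\cap E_2)$, where $f$ is a product with one factor for each pair of points of opposite signs. For $p,p'$, we take the line $x_3+ix_1$ if $C_\gamma$ separates them, and the cusp $x_3+i(x_1^2-x_2^3)$ otherwise. We match the other points arbitrarily in pairs of opposite signs. For such a pair, we take a generic line if $C_*$ separates it, and otherwise a cusp tangent to a generic ray on the appropriate side of $E_2$. The signs are adjusted by conjugating factors. Now $C_\gamma$ and $C_{\gamma'}$ correspond, up to isotopy, to the planes $R_{\pm\theta}E_2$ with $\theta$ small. So they are equivalent.

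It follows that, in a system of disjoint arcs with one arc ending at each point of $L$, all arcs give equivalent circles. Every arc belongs to such a system. Since braid groups are generated by half twists, any two systems are related by isotopies and by Hurwitz moves, each of which replaces only one arc. As $L$ has at least two points, consecutive systems share an arc. This proves Proposition \ref{key} for $m=3$.

\subsection{Spines with holes}

From now on, $m\geq4$. We need polynomials whose position relative to a moving hypersurface can be controlled. As in \cite{AK1,AK2}, we present the link as the boundary of a thin neighbourhood of a union of spheres.

\begin{definition}
A \emph{spine} consists of real smooth functions $\alpha,h_1,\ldots,h_l,b$ on $S^{m-1}$ such that:
\begin{enumerate}
\item $0$ is a regular value of $\alpha$, and the equations $h_i=0$ define regular hypersurfaces of $N:=\alpha^{-1}(0)$ with normal crossings;
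\item $b\geq0$, and its zeros are finitely many non-degenerate minima, all of them smooth points of $Z:=N\cap h^{-1}(0)$, where $h:=h_1\cdots h_l$.
\end{enumerate}
The zeros of $b$ are the \emph{holes}. The other smooth points of $Z$ are \emph{ordinary}. The components of the smooth part of $Z$ are its \emph{faces}. For small $r>0$, we put
\[
W_r:=N\cap\{h^2+r^2\leq rb\},\qquad L_r:=N\cap\{h^2+r^2=rb\}.
\]
\end{definition}

A closed submanifold $\Sigma\subseteq S^{m-1}$ is \emph{good} if, at each point $q\in\Sigma\cap Z$, it is transverse to $N$ and one of the following holds:
\begin{enumerate}
\item[(a)] $q$ is not a hole, and $\Sigma$ is transverse to the stratum of $Z$ through $q$;
\item[(b)] $q$ is a hole, and either $\Sigma$ is transverse to $Z$ or $\dim\Sigma=1$;
\item[(c)] $q$ is ordinary, and $h|_{\Sigma\cap N}$ has a non-degenerate extremum at $q$ (an empty condition if $\dim\Sigma=1$).
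\end{enumerate}

\begin{lemma}\label{good}
For small $r$, the set $L_r$ is a link with Seifert manifold $W_r$, and both are transverse to a given good submanifold $\Sigma$. The bound on $r$ is uniform in compact families of spines and good submanifolds in which the points of types \textup{(b)} and \textup{(c)} persist. Near a point of type \textup{(c)}, the set $W_r\cap\Sigma$ is a ball.
\end{lemma}

\begin{proof}
As $W_r$ tends to $Z$, it suffices to show that $0$ is a regular value of $h^2+r^2-rb$ on $\Sigma\cap N$ near each $q\in\Sigma\cap Z$. This includes $\Sigma=S^{m-1}$. In case (a), the $h_i$ vanishing at $q$ are part of a coordinate system. For one of them, the derivative along $h_i\,\partial/\partial h_i$ is $2h^2(1+O(h_i))+rO(h_i)$. This is positive on $L_r$ near $q$, where $h^2$ is comparable to $r$. In case (c), we can write $h=\pm|w|^2$, and the same argument applies to the radial field. In case (b) with $\dim\Sigma>1$, take coordinates $(h,w)$. At a critical point, $\partial_wb=0$, so $w=O(h)$, and then $2h=r\,\partial_hb=O(rh)$. Thus $q$ is the only critical point, and its critical value is $r^2\neq0$. The case $\dim\Sigma=1$ is immediate. All these estimates are uniform in compact families.
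\end{proof}

\begin{lemma}\label{spine}
Let $W$ be a Seifert manifold of $L$, and let $H$ be a closed hypersurface transverse to $W$ and $L$. Suppose that neither $W$ nor $W\cap H$ has a closed component. Then there is a spine, with $H$ transverse to all strata of $Z$, such that for small $r$:
\begin{enumerate}
\item an isotopy preserving $H$, supported in a prescribed neighbourhood of $W$, carries $W$ to $W_r$;
\item every component of $L_r$ contains the rim of some hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the smoothed boundary of a one-sided collar of a slight enlargement of $W$, chosen transverse to $H$. Choose $\alpha$ so that it induces the orientation of $W$. Take a fine smooth triangulation of $N$ in which $W$ and $N\cap H$ are full subcomplexes. Let $\beta_v$ be the barycentric coordinate of a vertex $v$, and put $h_v:=\beta_v-1/m$ for the vertices $v$ of $W$. As a simplex has at most $m-1$ vertices, $W':=\bigcup_v\{h_v\geq0\}$ is a neighbourhood of $W$. It is the union of the \emph{chambers}
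\[
C_\tau:=\{h_v\geq0\text{ for }v\in\tau,\ \ h_v\leq0\text{ for }v\notin\tau\},
\]
one for each simplex $\tau$ of $W$. We make three observations.
\begin{enumerate}
\item[(i)] At a point of an open simplex, the vanishing $h_v$ are indexed by a proper subset of its vertices. So their derivatives in the directions parallel to that simplex are independent.
\item[(ii)] The radial field from the barycentre of $\tau$ points outwards along $\partial C_\tau$. If $\tau\subset H$, it is tangent to $H$. Otherwise $C_\tau$ misses $H$.
\item[(iii)] The field directed away from $W$ along the join segments of the simplices is tangent to $H$. It points outwards along $\partial W'$, and along the boundary of a thin collar neighbourhood of $W$.
\end{enumerate}
The derivatives of the $h_v$ along all these fields are continuous. So these properties persist when we smooth the $h_v$ by convolution, and approximate the fields by smooth ones with the same tangency to $H$, linear near the barycentres in case (ii). Extend the $h_v$ to the sphere. By (i), $Z$ has normal crossings and its strata are transverse to $H$. By (ii), each chamber is a ball with corners, which either misses $H$ or is cut by $H$ in the standard way. By (iii), $W'$ is obtained from $W$ by adding a collar, compatibly with $H$.

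Now order the chambers, and choose for each of them one hole, on a face that separates it from the outside of $W'$ or from an earlier chamber. Begin with the chambers meeting $H$, and put their holes on $H$. This is possible because every component of $W\cap H$ has a boundary. Next, for each component of $L$, take a vertex $v\notin H$ on it, and open $C_v$ directly to the outside. Finish with the remaining chambers. Let $b$ have these holes as its zeros.

Away from the holes, $W_r$ is a slightly enlarged $W'$ minus the slightly shrunken chambers. At a hole, $h^2+r^2-rb$ has a Morse critical point with positive value and one positive direction, transverse to the face. So a tube is drilled there through the face. Hence $W_r$ is obtained from the enlarged $W'$ by removing, for each chamber in turn, a ball joined by a tube to what is already outside. The ball and the tube either both miss $H$ or are both cut by $H$ in the standard way. Each removal can therefore be achieved by an isotopy preserving $H$. This gives (1), and our choice of holes gives (2).
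\end{proof}

If $H$ is the top sphere of a flag transverse to $L$, a suitable $W$ exists. Take a Seifert manifold of $L\cap H$ in $H$ without closed components, extend it to one of $L$, and discard the closed components.

\begin{lemma}\label{alg}
Let a spine and a flag $\Phi$ be given. After a diffeomorphism of the sphere, we have $\Phi=\Phi_0$, and the following holds. Suppose that $\Sigma_2,\ldots,\Sigma_{m-2}$ are good, and that so are finitely many great spheres $H_\nu\supset\Sigma_{m-2}$ of codimension one. Then there is a regular polynomial $f$ such that, for small $r$, the link $L_r$ is isotopic to $L_r(f)$ through links transverse to all these spheres. If $H_\nu$ is transverse to the strata of $Z$ and its holes lie on $\Sigma_{m-2}$, then the angle of $H_\nu$ is stable for $(f,r)$.
\end{lemma}

\begin{proof}
We can arrange that $\Phi=\Phi_0$ and $-e_1\notin N$. After a dilation, $N$ lies in the hemisphere $x_1>0$. We may make the functions of the spine constant near the boundary of this hemisphere, so that they define smooth functions on $\R\mathbb P^{m-1}$. Approximate these by functions $\tilde\alpha,\tilde h_i,\tilde b$ of the form $p(x)/|x|^{2d}$, with $p$ homogeneous of degree $2d$, keeping the $2$-jets at the holes and at the points of type (c). Put
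\[
f:=\tilde\alpha+i\,(\tilde h^2+|x|^2-x_1\tilde b),\qquad \tilde h:=\tilde h_1\cdots\tilde h_l.
\]
This function has no zero with $x_1\leq0$. On the other hemisphere, $L_r(f)$ is the link $L_r$ associated with $\tilde\alpha$, $\tilde h_i$ and $x_1\tilde b/|x|$. Now apply Lemma \ref{good} to the linear interpolation between this spine and the given one. Under the last hypothesis, all spheres obtained by slightly rotating $H_\nu$ about $\Sigma_{m-2}$ are good, which gives the stability.
\end{proof}

\begin{lemma}\label{par}
Let $H$ be the boundary of a ball in $S^{m-1}$, and let $A\subset H\cap Z$ be a finite set of smooth points. Suppose that, except possibly at one point $p\notin A$, the sphere $H$ is transverse to the strata of $Z$ and contains no hole outside $A$. Let $\pi\in(\Z/2)^{m-3}$, and assume that
\begin{equation}\label{A}
\text{$A$ contains an ordinary point, or $A=\emptyset$ and $\pi=0$.}
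\end{equation}
Then $H$ is the top sphere of a flag such that $\Sigma_2,\ldots,\Sigma_{m-2}$ are good, $\Sigma_{m-2}$ contains the holes in $A$ and misses $p$, and $(\chi_2,\ldots,\chi_{m-2})=\pi$ with respect to $L_r$.
\end{lemma}

\begin{proof}
If $A=\emptyset$, take $\Sigma_{m-2}$ small and disjoint from $Z$. Otherwise, take a flag that is generic subject to two conditions: $\Sigma_{m-2}$ contains the holes in $A$, and $\Sigma_3$ contains an ordinary point $q\in A$. Its lower spheres are good. We can change a single parity $\chi_k$ as follows. The set $Z\cap\Sigma_{k+1}$ has codimension two in $\Sigma_{k+1}$, and it has an ordinary point $q'\notin\Sigma_k$ at or near $q$. Inside $\Sigma_{k+1}$, and away from $\Sigma_{k-1}$, push a thin finger of $\Sigma_k$ along an arc that avoids $Z$, until its tip touches $Z$ at $q'$ in a point of type (c). By Lemma \ref{good}, this adds one ball to $W_r\cap\Sigma_k$.
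\end{proof}

In the situation of Lemma \ref{spine}, we always let $A$ consist of the holes on $H$ and one ordinary point of $H$, if $H$ meets $L$. Such a point exists because $W_r\cap H\neq\emptyset$. If $H$ misses $L$, then it misses $Z$, and we take $A=\emptyset$.

\begin{corollary}\label{real}
Let $H$ be the boundary of a ball, transverse to $L$ and meeting $L$, and let $\pi\in(\Z/2)^{m-3}$. There are a flag $\Phi$ with top sphere $H$ and lower parities $\pi$, and a polynomial $f$ regular on every $E_k$, such that $(L(f),\Phi_0)\cong(L,\Phi)$.
\end{corollary}

\begin{proof}
Combine Lemmas \ref{spine}, \ref{par} and \ref{alg}.
\end{proof}

\subsection{Flags with the same top sphere}

We assume from now on that Proposition \ref{key} holds in dimension $m-1$.

\begin{lemma}\label{same}
Two flags transverse to $L$, with the same top sphere $H$ and the same parities, are equivalent.
\end{lemma}

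\begin{proof}
If $H$ misses $L$, the flags are isotopic inside $H$. Otherwise, they are equivalent as flags for the link $L\cap H\subset H$. So it suffices to extend one rotation in $H$, given by a polynomial $g$ on $E_{m-1}$. By Corollary \ref{real}, we can identify $(L,H)$ with the link of a polynomial $f$ and the equator. The rotation provides a diffeomorphism $\psi$ of the equator that carries $L(f|_{E_{m-1}})$ to $L_r(g)$, and the two flags to rotated standard flags. After modifying $\psi$ in a small ball away from the link and the flags, we can join it to the identity by an isotopy. Apply Proposition \ref{ext} to this isotopy. Adding its trace to both hemispheres does not change the diffeomorphism type of $(L,H)$, and changes the identification of $H$ with the equator by $\psi$. Hence, up to isotopy, the two flags differ by the same rotation for the polynomial $f'$. The angles remain stable because $f'$ restricts to $g$.
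\end{proof}

\subsection{Moving the top sphere}

Fix $\pi\in(\Z/2)^{m-3}$. For balls $B,B'\subset S^{m-1}$ with boundaries transverse to $L$, write $B\approx B'$ if $\partial B$ and $\partial B'$ are the top spheres of equivalent flags with lower parities $\pi$. By Lemma \ref{same}, the choice of these flags does not matter, and $\approx$ is transitive. By Lemma \ref{rot}, it preserves $\chi_{m-1}$.

\begin{lemma}\label{pin}
Let a spine be given, and let $B_s$, $0\leq s\leq1$, be an isotopy of balls that is fixed near a finite set $A\subset\partial B_0\cap Z$ of smooth points satisfying \eqref{A}. Suppose that $\partial B_0$ and $\partial B_1$ are transverse to the strata of $Z$ and contain no hole outside $A$. Then $B_0\approx B_1$ with respect to $L_r$, for all small $r$.
\end{lemma}

\begin{proof}
Count the holes outside $A$ as strata of dimension zero. After a generic perturbation, $H_s:=\partial B_s$ is transverse to all strata, except for finitely many $s$. At each of these, it passes at non-zero speed through a single non-degenerate tangency with one stratum. Between these values, $H_s$ is good, hence transverse to $L_r$.

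Let $H=H_{s_0}$ be tangent to a stratum at $p$. Complete $H$ to a flag as in Lemma \ref{par}, and normalize it as in Lemma \ref{alg}. A hypersurface close to $H$ has a local equation whose restriction to the stratum has one critical point near $p$. Two such hypersurfaces that contain the holes in $A$, and whose critical values have the same sign, are joined by a path of good hypersurfaces through these holes. Since $p\notin\Sigma_{m-2}$, the small rotations $R_{\theta}H$ and $R_{-\theta}H$ about $\Sigma_{m-2}$ give opposite signs. Both contain the holes in $A$. So, in some order, they are isotopic to $H_{s_0-\varepsilon}$ and $H_{s_0+\varepsilon}$ through spheres transverse to $L_r$. By Lemma \ref{alg}, the flags $R_{\pm\theta}\Phi_0$ are equivalent, and their lower parities are $\pi$.
\end{proof}

\subsection{End of the proof}

Call a ball $B$ \emph{simple} if $(B,B\cap L)$ is a boundary connected sum of unknotted disc pairs. Up to an isotopy preserving $L$, such a ball is a thin neighbourhood of the union of some small balls centred on $L$ and a tree of arcs joining them to a base point. Its \emph{type} is the vector that counts the discs on each component of $L$. The parity $\chi_{m-1}$ of $\partial B$ is the total number of discs modulo $2$.

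Let $B$ be a ball whose boundary is the top sphere of a flag with lower parities $\pi$. If $\partial B$ misses $L$, then $\pi=0$, so \eqref{A} holds in all cases.

\smallskip
\emph{Step 1: $B\approx B'$ for a simple ball $B'$ meeting every component of $L$.} Apply Lemma \ref{spine} to $H=\partial B$. Keeping it fixed near $A$, shrink $B$ to a union of small half-balls at the points of $A$, joined by thin tubes. If $A=\emptyset$, shrink it to a small ball missing $Z$. As $Z$ has codimension two, the tubes can be chosen to miss $Z$. At an ordinary point, the half-ball meets $L_r$ in two parallel discs, one on each side of the face. At a hole, these two discs are joined along half of the rim and form one unknotted disc. So the new ball is simple.

We may further push out any number of thin fingers that avoid $Z$ and end in small balls centred at ordinary points. Each finger adds two discs, on the components of $L_r$ lying on the two sides of the chosen face. In particular, we can reach every component. By Lemma \ref{pin}, all the simple balls $B'$ obtained in this way satisfy $B\approx B'$.

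\smallskip
\emph{Step 2: simple balls $B,B'$ of the same non-zero type satisfy $B\approx B'$.} After an isotopy preserving $L$, they have the same small balls, and their arcs have the same end points. Sliding the foot of an arc around its small ball changes the arc by a meridian of $L$. So we may assume that every loop in the union of the two trees has linking number zero with $L$. Then $L$ has a defining map that is linear on the small balls and positive on both trees. The preimage of a generic ray close to the negative axis, without its closed components, is a Seifert manifold $W$ that misses both trees and meets each small ball in a half-disc.

Now $B$ and $B'$ coincide near $W$, so one spine from Lemma \ref{spine} serves for both. The two trees are isotopic in the complement of the small balls, if we disregard $L$. Indeed, they are homotopic there. For $m\geq5$, general position suffices. For $m=4$, a crossing change is achieved by sliding one strand along the other arc and over the ball at its end (the light bulb trick). Thus $B$ is isotopic to $B'$ by an isotopy fixed near $A$, and Lemma \ref{pin} applies.

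\smallskip
\emph{Step 3: changing the type.} Choose a connected Seifert manifold $W$ of $L$. Its complement is connected. By Steps 1 and 2, we may therefore assume that $B$ is simple and that its tree misses $W$. Repeat Step 1 with this $W$. Consider the graph whose vertices are the components of $L_r$, with one edge for each face, joining the components on its two sides. This graph is connected because $W$ is. It has a loop at every vertex, by Lemma \ref{spine}(2).

Step 1 gives balls $B'\approx B$ whose types are a fixed vector plus an arbitrary sum of edges, where an edge adds $1$ at each of its ends. Using the connectedness, we can reach any pattern of parities with the correct total. Using the loops, we can add $2$ to any entry. So we obtain every type whose entries are sufficiently large and whose sum has the parity $\chi_{m-1}$ of $\partial B$.

\smallskip
Given two flags with the same parities, Step 3 shows that the balls bounded by their top spheres are related by $\approx$ to simple balls of a common type. By Step 2 and Lemma \ref{same}, the flags are equivalent. This proves Proposition \ref{key}, and hence Theorem \ref{main}(1).

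For Theorem \ref{main}(2), take a simple ball with one or two discs, according to the required value of $\chi_{m-1}$. Corollary \ref{real} gives a polynomial that is regular on every $E_k$ and has the required link and parities. Proposition \ref{flat} puts it in general position. The proof of Theorem \ref{main} is now complete.

\section{Examples}\label{s5}

\subsection{Holomorphic singularities}

\begin{corollary}\label{hol}
Two holomorphic polynomials with isolated singularities at $0\in\C^n$ are Whitney equivalent as mixed polynomials if and only if their oriented links are isotopic and their sectional Milnor numbers $\mu^{(1)},\ldots,\mu^{(n-1)}$ agree modulo $2$.
\end{corollary}

\begin{proof}
The proof of Proposition \ref{gen}(1), with unitary rotations, shows that generic complex subspaces are general. Hence $\chi_{2j}\equiv1+\mu^{(j)}$. Let $\C^j\subset\C^{j+1}$ be generic, and put $E:=\C^j\times\R$. For $(u,\xi)\in\Lambda(f)$, the vector $\xi$ is orthogonal to $\C u$. If $u\in E\setminus\C^j$ and $\xi\perp E$, then $\xi\perp\C^{j+1}$, which is impossible. So $E$ is general. Computed on a cylinder, the link of $f|_E$ is the union of two Milnor fibres of $f|_{\C^j}$ along their boundaries. Thus $\chi_{2j+1}=\chi_{2j}$, and Theorem \ref{main} applies.
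\end{proof}

The two families of Brian\c{c}on and Speder \cite{BS1}
\[
f_t=z_3^5+tz_2^6z_3+z_2^7z_1+z_1^{15},\qquad g_t=z_1^3+tz_1z_2^3+z_2^4z_3+z_3^9
\]
have constant link and constant multiplicity, and neither is Whitney equisingular at $t=0$. They behave differently here. In the first, $\mu^{(2)}$ drops from $28$ to $26$. So $f_0$ and $f_t$ are joined by a chain of Whitney equisingular mixed families, although no holomorphic chain exists. In the second, $\mu^{(2)}$ drops from $8$ to $7$, and not even a mixed chain joins $g_0$ to $g_t$.

\subsection{The four classes of the unknot}

For $n=2$, the invariant $\chi_2$ is the parity of the local degree of $f$ on a generic real plane, and $\chi_3$ is the parity of the number of real branches of a generic real hyperplane section of $V(f)$. The following polynomials on $\R^4$ are regular. The link of each is a circle in the sphere $S^3\cap\{x_1=0\}$, hence is unknotted.
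\[
\begin{array}{l|c}
f & \chi^*(f)\\ \hline
x_1+ix_2 & (1,1)\\
x_1+i(x_2^2-x_3^3) & (0,1)\\
x_1+i(x_2^2+x_3^2-x_4^3) & (0,0)\\
x_1+i\bigl(x_3(x_2^2-x_3^3)-x_4|x|^6\bigr) & (1,0)
\end{array}
\]
Every isolated mixed singularity in $\C^2$ whose link is the unknot is Whitney equivalent to exactly one of them.

\subsection{Mixed Brieskorn polynomials}

Let
\[
f=z_1^{a_1}|z_1|^{2b_1}+z_2^{a_2}|z_2|^{2b_2},\qquad a_1,a_2\geq1,\quad b_1,b_2\geq0.
\]
Its link is the torus link of type $(a_1,a_2)$. Suppose that $a_1+2b_1<a_2+2b_2$. Then $V(f)$ is an $a_1$-sheeted cover of the $z_2$-axis, and its tangent planes tend to this axis. The $z_1$-axis and the hyperplane $\Im z_2=0$ are general, so $\chi^*(f)\equiv(a_1,a_1)$. If the inequality is reversed, $\chi^*(f)\equiv(a_2,a_2)$.

For example, the polynomials with $(a_1,a_2)=(2,3)$ all have the trefoil as their link. Their Newton boundaries are pairwise distinct, so the criterion of \cite{EO} does not compare them. By Theorem \ref{main}, they fall into exactly two classes, according as $b_1\leq b_2$ or $b_1>b_2$.

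\end{document}
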